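\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\la}{\lambda}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Scalar Field Equations with Competing Coefficients]{On Scalar Field Equations with Competing Coefficients: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the results of Cerami and Pomponio on positive solutions of
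\[
-\Delta u+(a_\infty+\la a(x))u=(b_\infty+b(x))|u|^{p-1}u,\qquad u\in H^1(\RN),
\]
where $a,b\ge0$ vanish at infinity. The loss of ground states for large $\la$ comes from a local bound for subsolutions. A higher energy solution is found by taking the maximum of two bumps, which avoids the usual interaction expansion, and iterating an explicit map, which replaces the deformation lemma. The nonexistence statement needs a condition on the zero set of $a$, automatic when $a>0$ a.e., and we determine this condition exactly.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the problem
\begin{equation}\label{P}\tag{$\mathcal P_\la$}
\left\{\begin{array}{l}
-\Delta u+\big(a_\infty+\la a(x)\big)u=\big(b_\infty+b(x)\big)|u|^{p-1}u\quad\hbox{in }\RN,\\
u\in H^1(\RN).
\end{array}\right.
\end{equation}
Here $N\ge2$, $p>1$, $p<\frac{N+2}{N-2}$ if $N\ge3$, $a_\infty,b_\infty>0$, $\la\ge0$, and throughout
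\begin{itemize}
\item[$(H_1)$] $a\in L^{N/2}(\RN)$, $a\ge0$, $a\not\equiv0$, and $a(x)\to0$ as $|x|\to\infty$;
\item[$(H_2)$] $b\in L^\infty(\RN)$, $b\ge0$, $b\not\equiv0$, and $b(x)\to0$ as $|x|\to\infty$.
\end{itemize}
Solutions are critical points of
\[
I_\la(u)=\frac12\int_\RN\Big(|\nabla u|^2+(a_\infty+\la a)u^2\Big)-\frac1{p+1}\int_\RN(b_\infty+b)|u|^{p+1}.
\]
A \emph{ground state} is a solution which achieves
\[
m_\la:=\inf\{I_\la(u):u\ne0,\ I_\la'(u)[u]=0\}.
\]
We write $I_\infty$ and $m_\infty$ for the functional and the level corresponding to $a=b=0$.

Each coefficient alone has a well understood effect. The term $b$ lowers the energy, and a ground state is obtained by concentration-compactness \cite{L}. The term $\la a$ raises it and rules out ground states, but, if $a$ decays fast, the minimax method of Bahri--Li and Bahri--Lions \cite{BLi,BLions} gives a positive solution with energy in $(m_\infty,2m_\infty)$. That method has been adapted to many other problems, see for instance \cite{EF,MP}. Cerami and Pomponio \cite{CP} studied the competition between the two effects and related its outcome to the decay rates of $a$ and $b$. A different equation with competing coefficients was later treated in \cite{CM}.

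Our aim is a simpler proof of the results of \cite{CP}, the main one being Theorem \ref{th:main} below. Section \ref{se:pre} contains the tools, Section \ref{se:ml} the little we need about $m_\la$, and Section \ref{se:proofs} the proofs of the theorems. In the first statement $a$ decays faster than $b$.

\begin{theorem}\label{th:fast}
Assume that, for some $\beta<\min\{2,\alpha\}$,
\begin{equation}\label{H3}\tag{$H_3$}
\int_\RN a(x)e^{\alpha\sqrt{a_\infty}|x|}<\infty,\qquad \liminf_{|x|\to\infty}b(x)e^{\beta\sqrt{a_\infty}|x|}>0.
\end{equation}
Then \eqref{P} has a positive ground state for every $\la\ge0$.
\end{theorem}

In the opposite regime the zero set of $a$ matters, since $\la$ has no effect on functions supported there. The relevant condition is
\begin{equation}\label{Z}\tag{$Z$}
\max_{t\ge0}I_0(tu)>m_\infty\quad\hbox{for all $u\in H^1(\RN)\setminus\{0\}$ with $au=0$ a.e.}
\end{equation}
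It holds trivially if $a>0$ a.e.

\begin{theorem}\label{th:main}
Assume that, for some $\kappa>0$,
\begin{equation}\label{H4}\tag{$H_4$}
\liminf_{|x|\to\infty}a(x)e^{\kappa|x|}>0,\qquad\int_\RN b(x)e^{\kappa|x|}<\infty.
\end{equation}
Then there is $\la^*\in(0,+\infty]$ such that \eqref{P} has a positive ground state for $\la<\la^*$ and no ground state for $\la>\la^*$. The threshold $\la^*$ is finite if and only if \eqref{Z} holds; in particular it is finite if $a>0$ a.e. If moreover
\begin{equation}\label{H5}\tag{$H_5$}
\int_\RN a(x)|x|^{N-1}e^{2\sqrt{a_\infty}|x|}<\infty,
\end{equation}
then \eqref{P} has a positive solution for every $\la\ge0$.
\end{theorem}

This differs from \cite[Theorem 1.2]{CP} in two respects. First, the hypothesis there has rate $\alpha\sqrt\sigma$ for $a$ and $\beta\sqrt\sigma$ for $b$, with $0<\sigma<\sqrt{a_\infty}$ and $\alpha\le\min\{p+1,\beta\}$. It implies \eqref{H4} with $\kappa=\alpha\sqrt\sigma$, and we need no upper bound on $\kappa$. Second, $\la^*<\infty$ is asserted there without \eqref{Z}. The proof uses $a>0$ a.e.\ tacitly, and under $a\not\equiv0$ alone the assertion is false (Remark \ref{re:example}). Thus Theorem \ref{th:main} gives each conclusion of \cite[Theorem 1.2]{CP} for all the coefficients for which it is true. The proof of the radial result of \cite{CP} relies on the same tacit assumption, which we make explicit.

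\begin{theorem}\label{th:rad}
Let $a,b$ be radial, with $a>0$ a.e., and assume either \eqref{H3} or \eqref{H5}. Then, for large $\la$, \eqref{P} has a nonradial positive solution, and a radial positive solution which is not a ground state.
\end{theorem}

The proof of Theorem \ref{th:main} is shortened at three points.

(1) To show $\la^*<\infty$, the authors of \cite{CP} identify the limit profile of ground states as $\la\to\infty$, and then use Schauder estimates, exponential decay and asymptotics of convolutions. None of this is needed: the local bound for subsolutions gives directly $\int bu^{p+1}\le C\int au^2$, with $C$ independent of $\la$.

(2) The bound $2m_\infty$ on the minimax level is usually obtained by expanding the energy of a sum of two bumps up to their interaction term. We use their maximum $U$ instead. Its energy is exactly that of the two bumps minus that of their minimum $V$, and a crude lower bound on $\int V^2$ is enough.

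(3) An explicit gradient step lowers the energy and preserves positivity. It replaces Ekeland's principle, the deformation lemma, the differential structure of the Nehari manifold and the analysis of sign changing solutions.

Several ingredients are borrowed. The topological scheme is that of \cite{BC,BLi,BLions}, with the centers of the bumps placed as in \cite{CP}. Lemma \ref{le:comp} amounts to the first two steps of the splitting argument of \cite{BC}. Gluing bumps by a maximum is a device from multi-bump constructions such as \cite{CPS}. The map $T_1$ below is, up to normalization, Petviashvili's iteration from numerical analysis, along which a suitable energy is known to decrease \cite{OSSS}. That solutions may concentrate on $\{a=0\}$ as $\la\to\infty$ is familiar from steep potential wells \cite{BW}. Section \ref{se:ml} and the proofs of Theorems \ref{th:fast} and \ref{th:rad} are abridged forms of the arguments in \cite{CP}.

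\section{Preliminaries}\label{se:pre}

The substitution $u(x)=(a_\infty/b_\infty)^{1/(p-1)}v(\sqrt{a_\infty}\,x)$ preserves the form of the hypotheses and multiplies all energies by one constant. Hence we assume $a_\infty=b_\infty=1$. Our notation is as follows:
\begin{itemize}
\item $q=p+1$, $k=\frac12-\frac1q$, and $|\cdot|_q$ is the norm of $L^q(\RN)$;
\item $\|u\|^2=\int(|\nabla u|^2+u^2)$, $\|u\|_\la^2=\|u\|^2+\int\la au^2$ and $F(u)=\int(1+b)|u|^q$, with integrals over $\RN$;
\item $E_\la=\{u\in H^1(\RN):\|u\|_\la<\infty\}$, a Hilbert space with scalar product $\langle\cdot,\cdot\rangle_\la$, in which the gradient $\nabla I_\la$ is taken;
\item $\Ne_\la=\{u\in E_\la\setminus\{0\}:\|u\|_\la^2=F(u)\}$ and $\Ne_\la^+=\{u\in\Ne_\la:u\ge0\}$;
\item $B_R(y)$ is the open ball with center $y$ and radius $R$, $B_R=B_R(0)$, and $c,C$ are positive constants whose value may change.
\end{itemize}
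The space $E_\la$ contains $H^1\cap L^\infty$, and it is all of $H^1(\RN)$ unless $N=2$ and $a$ is unbounded. Since $a$ may be unbounded, ``positive'' means positive a.e. For bounded $a$, positive solutions are continuous and positive everywhere, by standard regularity and Harnack's inequality.

On $\Ne_\la$ one has $I_\la(u)=k\|u\|_\la^2=kF(u)$. Every $u\in E_\la\setminus\{0\}$ has a unique positive multiple $\pi(u)$ in $\Ne_\la$, which depends continuously on $u$, and
\begin{equation}\label{J}
J_\la(u):=\max_{t\ge0}I_\la(tu)=I_\la(\pi(u))=k\left(\frac{\|u\|_\la^2}{F(u)^{2/q}}\right)^{\frac q{q-2}}.
\end{equation}
Since $J_\la(|u|)=J_\la(u)$, we have $m_\la=\inf J_\la=\inf_{\Ne_\la^+}I_\la$. This number is positive by Sobolev's inequality.

Besides the Brouwer degree, the proof of Theorem \ref{th:main} uses four classical facts.

\smallskip
\noindent\textbf{(F1)} \cite{BeL,GNN,K} Up to translations, $-\Delta u+u=u^p$ has exactly one nonzero nonnegative solution $w\in H^1(\RN)$. It is continuous, $m_\infty=I_\infty(w)=k\|w\|^2=k|w|_q^q$, and
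\[
\frac c{h(|x|)}\le w(x)^2\le\frac C{h(|x|)},\qquad\hbox{where } h(r):=(1+r)^{N-1}e^{2r}.
\]
We put $w_y=w(\cdot-y)$.

\smallskip
\noindent\textbf{(F2)} \cite[Part 2, Lemma I.1]{L} If $(u_n)$ is bounded in $H^1(\RN)$ and $|u_n|_q\not\to0$, then, along a subsequence, $u_n(\cdot+y_n)\wto v\ne0$ for suitable $y_n\in\RN$.

\smallskip
\noindent\textbf{(F3)} \cite[Theorem 4.1]{HL} If $0\le u\in H^1(B_2(y))$ and $-\Delta u\le Wu$ weakly, where $\|W\|_{L^r(B_2(y))}\le M$ and $r>N/2$, then
\[
\esssup_{B_1(y)}u^2\le C(N,r,M)\int_{B_2(y)}u^2.
\]

\noindent\textbf{(F4)} \cite{BP} If $0\le u\in H^1(\RN)$, $0\le W\in L^1_{\rm loc}$, $Wu\in L^1_{\rm loc}$ and $-\Delta u+Wu\ge0$ in distributions, then $u\equiv0$ or $u>0$ a.e. In particular, nonzero nonnegative solutions of \eqref{P} are positive.

\smallskip
The first lemma provides the only deformation we shall use.

\begin{lemma}\label{le:T}
For $t\in[0,1]$ and $u\in\Ne_\la^+$, let $T_tu=\pi\big(u-t\nabla I_\la(u)\big)$. Then $(t,u)\mapsto T_tu$ is a continuous map into $\Ne_\la^+$, $T_0$ is the identity, and
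\begin{equation}\label{descent}
I_\la(T_tu)\le I_\la(u)\left(1+t\,\frac{\|\nabla I_\la(u)\|_\la^2}{\|u\|_\la^2}\right)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=\nabla I_\la(u)$ and $u_t=u-tg$. Then
\[
\langle u_1,\varphi\rangle_\la=\int(1+b)u^p\varphi\qquad\hbox{for all }\varphi\in E_\la.
\]
Choosing $\varphi=u_1^-$ shows that $u_1\ge0$, so $u_t=(1-t)u+tu_1\ge0$. Since $u\in\Ne_\la$, we have $\langle g,u\rangle_\la=0$. Hence $u_t\ne0$, and $T_tu$ is well defined and continuous. Put $A=\|u\|_\la^2=F(u)$ and $B=A+t\|g\|_\la^2$. By orthogonality and H\"older's inequality,
\[
\|u_t\|_\la^2\le B=\langle u_1,u_t\rangle_\la=\int(1+b)u^pu_t\le A^{p/q}F(u_t)^{1/q}.
\]
Therefore $\|u_t\|_\la^2/F(u_t)^{2/q}\le A^{1-2/q}\,(A/B)$, and \eqref{J} gives
\[
I_\la(T_tu)\le I_\la(u)(A/B)^{\frac q{q-2}}\le I_\la(u)\,A/B.\qedhere
\]
\end{proof}

Since $I_\la(T_1u)\ge m_\la>0$, inequality \eqref{descent} has an immediate consequence.

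\begin{corollary}\label{co:min}
If $u_n\in\Ne_\la^+$ and $I_\la(u_n)\to m_\la$, then $\nabla I_\la(u_n)\to0$. In particular, by {\rm(F4)}, if $J_\la(u)=m_\la$, then $\pi(|u|)$ is a positive ground state.
\end{corollary}

We also need to know how compactness can fail below $2m_\infty$.

\begin{lemma}\label{le:comp}
Let $u_n\in\Ne_\la^+$, $\nabla I_\la(u_n)\to0$ and $I_\la(u_n)\to d<2m_\infty$. Then either \eqref{P} has a positive solution with energy at most $d$, or $d=m_\infty$ and, along a subsequence, $|u_n-w_{y_n}|_q\to0$ with $|y_n|\to\infty$.
\end{lemma}

\begin{proof}
We pass to subsequences freely. As $k\|u_n\|_\la^2\to d$, the sequence converges weakly in $E_\la$ to a solution $u\ge0$ with $k\|u\|_\la^2\le d$. If $u\ne0$, the first alternative holds. Suppose $u=0$. Then $\int bu_n^q\to0$, so $k|u_n|_q^q\to d>0$.

If $u_n(\cdot+y_n)\wto v\ne0$ in $H^1(\RN)$, then $|y_n|\to\infty$. Testing $\nabla I_\la(u_n)$ with $\varphi(\cdot-y_n)$, $\varphi\in C_c^\infty(\RN)$, we find $-\Delta v+v=v^p$. So any such $v$ is a translate of $w$. By (F2) such points $y_n$ exist, and after shifting them we may assume $v=w$.

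Let $r_n=u_n-w_{y_n}$ and suppose $|r_n|_q\not\to0$. By (F2), $r_n(\cdot+z_n)\wto\tilde v\ne0$ for some $z_n$. Since $r_n(\cdot+y_n)\wto0$, we have $|z_n-y_n|\to\infty$. Thus $u_n(\cdot+z_n)\wto\tilde v$, and $\tilde v$ too is a translate of $w$. Integrating $u_n^q$ over the disjoint balls $B_R(y_n)$, $B_R(z_n)$, and letting first $n$ and then $R$ tend to infinity, we get $d\ge2k|w|_q^q=2m_\infty$, a contradiction. So $|r_n|_q\to0$ and $d=k|w|_q^q=m_\infty$.
\end{proof}

\section{The map $\la\mapsto m_\la$}\label{se:ml}

By \eqref{J}, $m_\la$ is non-decreasing in $\la$. By $(H_1)$ and $(H_2)$,
\begin{equation}\label{far}
J_\la(w_y)\to m_\infty\qquad\hbox{as }|y|\to\infty,
\end{equation}
so $m_\la\le m_\infty$. Since $\int bw^q>0$, we have $J_\la(w)<m_\infty$ for small $\la$. Hence
\[
\la^*:=\sup\{\la\ge0:m_\la<m_\infty\}\in(0,+\infty].
\]

\begin{proposition}\label{pr:threshold}
Problem \eqref{P} has a positive ground state if $\la<\la^*$, and no ground state if $\la>\la^*$. If \eqref{Z} fails, then $\la^*=+\infty$.
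\end{proposition}

\begin{proof}
If $\la<\la^*$, then $m_\la<m_\infty$. Corollary \ref{co:min} and Lemma \ref{le:comp}, applied to a minimizing sequence in $\Ne_\la^+$, give a positive ground state.

Let $\la^*<\mu<\la$, so that $m_\mu=m_\la=m_\infty$, and suppose that $J_\la(u)\le m_\infty$ for some $u\ne0$. By Corollary \ref{co:min}, $|u|>0$ a.e. Hence $\int au^2>0$ and $m_\mu\le J_\mu(u)<J_\la(u)\le m_\infty$, which is absurd. So $J_\la>m_\infty$ on $E_\la\setminus\{0\}$, and there is no ground state. As $J_\la(u)=J_0(u)$ when $au=0$, this also shows that $\la^*<\infty$ implies \eqref{Z}.
\end{proof}

\section{Proof of the theorems}\label{se:proofs}

\subsection{The case of $a$ decaying faster than $b$}

\begin{proof}[Proof of Theorem \ref{th:fast}]
Let $\nu=\min\{2,\alpha\}$. Since $b$ vanishes at infinity, \eqref{H3} forces $0<\beta<\nu$. By (F1),
\[
w_y(x)^2\le Ce^{-\nu|x-y|}\le Ce^{-\nu|y|}e^{\alpha|x|},
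\]
so $\int aw_y^2\le Ce^{-\nu|y|}$. For large $|y|$, integration over $B_1(y)$ gives $\int bw_y^q\ge ce^{-\beta|y|}$. Thus, for any fixed $\la$ and large $|y|$,
\[
m_\la\le J_\la(w_y)\le m_\infty\left(\frac{1+C\la e^{-\nu|y|}}{(1+ce^{-\beta|y|})^{2/q}}\right)^{\frac q{q-2}}<m_\infty.
\]
Hence $\la^*=+\infty$, and Proposition \ref{pr:threshold} applies.
\end{proof}

\subsection{The case of $a$ decaying no faster than $b$}

We deal first with the loss of ground states.

\begin{proposition}\label{pr:finite}
If \eqref{H4} and \eqref{Z} hold, then $\la^*<\infty$.
\end{proposition}

\begin{proof}
Otherwise there are positive ground states $u_n$, corresponding to $\la_n\to\infty$, with
\begin{equation}\label{below}
k\Big(\|u_n\|^2+\la_n\int au_n^2\Big)=m_{\la_n}<m_\infty.
\end{equation}
Along a subsequence, $u_n\to u$ weakly in $H^1(\RN)$, in $L^2_{\rm loc}$ and a.e. By Fatou's lemma, $au=0$. Testing the equation of $u_n$ with $u$ and passing to the limit gives $\|u\|^2=F(u)$. If $u\ne0$, then $J_0(u)=k\|u\|^2\le m_\infty$, against \eqref{Z}. So $u=0$.

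We have $-\Delta u_n\le W_nu_n$, where $W_n=(1+b)u_n^{q-2}$ is bounded in $L^{q/(q-2)}(\RN)$, and $q/(q-2)>N/2$ because $p$ is subcritical. By (F3),
\begin{equation}\label{local}
\esssup_{B_1(y)}u_n^2\le C\int_{B_2(y)}u_n^2\qquad\hbox{for all }y\in\RN.
\end{equation}
Here and below the constants do not depend on $n$ or $y$. In particular $(u_n)$ is bounded in $L^\infty(\RN)$ and tends to $0$ in $L^\infty_{\rm loc}$.

Choose $R$ such that $a(x)\ge ce^{-\kappa|x|}$ for $|x|\ge R$. Then \eqref{local} gives
\begin{equation}\label{pointwise}
u_n(x)^2\le Ce^{\kappa|x|}\int au_n^2
\end{equation}
for a.e.\ $x\notin B_{R+2}$. For large $n$ we have $W_n\le1$ in $B_{R+3}$, so $-\Delta u_n\le(W_n-1)u_n\le0$ there. By the weak maximum principle, $u_n$ is bounded in $B_{R+3}$ by its essential supremum on $B_{R+3}\setminus B_{R+2}$. Hence, with a larger $C$, \eqref{pointwise} holds a.e.\ in $\RN$.

Multiply \eqref{pointwise} by $bu_n^{q-2}\le Cb$ and integrate. By \eqref{H4}, for large $n$,
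\[
\int bu_n^q\le C\int au_n^2\le\la_n\int au_n^2.
\]
As $u_n\in\Ne_{\la_n}$, this means that $\|u_n\|^2\le|u_n|_q^q$. So $\|t_nu_n\|^2=|t_nu_n|_q^q$ for some $t_n\in(0,1]$, and $m_\infty\le I_\infty(t_nu_n)\le k\|u_n\|^2$. This contradicts \eqref{below}.
\end{proof}

We now look for a solution at a higher level. The energy estimate we need is the following.

\begin{lemma}\label{le:two}
Assume \eqref{H5} and fix $\la\ge0$. If $\rho$ is large enough, then $I_\la(U)<2m_\infty$ for every $U\in\Ne_\la$ of the form
\[
U=\max\{sw_y,tw_z\},\qquad s,t\ge0,\quad|y|,|z|\ge\rho,\quad|y-z|=2\rho.
\]
\end{lemma}

\begin{proof}
Constants are independent of $\rho,y,z,s,t$, and by symmetry we assume $t\le s$. The function $h$ in (F1) is increasing and satisfies $h(r+r')\le h(r)h(r')$. Hence $h(\rho)\le h(|x|)h(|x-y|)$, and likewise for $z$. By \eqref{H5} and the local integrability of $a$,
\begin{equation}\label{loss}
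\int a\,(w_y^2+w_z^2)\le\frac C{h(\rho)}\int a(x)h(|x|)\le\frac C{h(\rho)}.
\end{equation}
In particular $s^q|w|_q^q\le F(U)=\|U\|_\la^2\le Cs^2$, so $s\le C$.

Let $V=\min\{sw_y,tw_z\}$. At almost every point, $U$ and $V$, together with their gradients, coincide with $sw_y$ and $tw_z$ in some order. Therefore
\begin{equation}\label{lattice}
I_\la(U)=I_\la(sw_y)+I_\la(tw_z)-I_\la(V).
\end{equation}
Every point is at distance at least $\rho$ from $y$ or from $z$, so $V^2\le C/h(\rho)$ in $\RN$. For large $\rho$ this gives $\frac1q(1+b)V^q\le\frac14V^2$. Consider the cylinder with center $(y+z)/2$, axis parallel to $y-z$, height $2$ and radius $\sqrt\rho$. Its points lie within distance $\sqrt{(\rho+1)^2+\rho}\le\rho+2$ of both $y$ and $z$. Hence
\begin{equation}\label{gain}
I_\la(V)\ge\frac14\int V^2\ge\frac{c\,t^2\rho^{(N-1)/2}}{h(\rho)}.
\end{equation}
The function $\tau\mapsto I_\infty(\tau w)$ increases on $[0,1]$ and has maximum $m_\infty$ at $\tau=1$. Since $b\ge0$, \eqref{loss}--\eqref{gain} yield
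\[
I_\la(U)\le m_\infty+I_\infty(tw)+\frac{C-c\,t^2\rho^{(N-1)/2}}{h(\rho)}.
\]
If $t\ge1/2$, the last term is negative for large $\rho$, because $N\ge2$. If $t\le1/2$, then $I_\infty(tw)\le I_\infty(w/2)<m_\infty$, while the last term is at most $C/h(\rho)$, which tends to $0$. In both cases the claim follows.
\end{proof}

\begin{proposition}\label{pr:bound}
If \eqref{H5} holds, then for every $\la\ge0$ problem \eqref{P} has a positive solution with energy less than $2m_\infty$.
\end{proposition}

\begin{proof}
Suppose not. Then the second alternative of Lemma \ref{le:comp} always holds. By Corollary \ref{co:min}, it holds for every minimizing sequence in $\Ne_\la^+$, and in particular $m_\la=m_\infty$. The map
\[
\Phi(u)=\int\frac x{|x|}\,|u|^q\in\RN
\]
is uniformly continuous on bounded subsets of $L^q(\RN)$, and dominated convergence gives
\begin{equation}\label{bary}
\Phi(w_y)=|w|_q^q\,\frac y{|y|}+o(1)\qquad\hbox{as }|y|\to\infty.
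\end{equation}
So $\Phi$ cannot vanish along a minimizing sequence in $\Ne_\la^+$. Hence there is $\delta>0$ such that
\[
\Phi\ne0\quad\hbox{on}\quad\mathcal L:=\{u\in\Ne_\la^+:I_\la(u)\le m_\infty+\delta\}.
\]

Fix a unit vector $\xi$ and define $\gamma:\overline{B_1}\to\Ne_\la^+$ by
\[
\gamma(r\theta)=\pi\Big(\max\big\{r\,w_{\rho(\xi+2\theta)},\,(1-r)\,w_{\rho\xi}\big\}\Big),\qquad0\le r\le1,\quad|\theta|=1.
\]
This map is continuous, because $y\mapsto w_y$ and $u\mapsto u^+$ are continuous in $E_\la$. The point $y=\rho(\xi+2\theta)$ satisfies $|y|\ge\rho$, $|y-\rho\xi|=2\rho$ and $y\cdot\theta\ge|y|/3$. By Lemma \ref{le:two}, \eqref{far} and \eqref{bary}, we can fix $\rho$ so large that
\[
D:=\max_{\overline{B_1}}I_\la\circ\gamma<2m_\infty,\qquad\gamma(\theta)\in\mathcal L\ \hbox{ and }\ \Phi(\gamma(\theta))\cdot\theta>0\ \hbox{ for }|\theta|=1.
\]

By Lemma \ref{le:comp} there is $\varepsilon>0$ such that $\|\nabla I_\la(u)\|_\la^2\ge\varepsilon\|u\|_\la^2$ for all $u\in\Ne_\la^+$ with $m_\infty+\delta\le I_\la(u)\le D$. By \eqref{descent}, $T_1$ divides the energy of such a function by at least $1+\varepsilon$, and every $T_t$ maps $\mathcal L$ into itself. So some iterate $T_1^n$ maps $\gamma(\overline{B_1})$ into $\mathcal L$. Consider the homotopy
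\[
H_t=\Phi\circ T_t^n\circ\gamma:\overline{B_1}\to\RN,\qquad t\in[0,1].
\]
No $H_t$ vanishes on $\partial B_1$, and $H_0(\theta)\cdot\theta>0$ there. Thus $\deg(H_1,B_1,0)=\deg(H_0,B_1,0)=1$. But $H_1$ has no zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Combine Propositions \ref{pr:threshold}, \ref{pr:finite} and \ref{pr:bound}.
\end{proof}

\begin{remark}\label{re:example}
Condition \eqref{Z} does not follow from the other hypotheses. Take $2<\kappa<p+1$ and
\[
a(x)=e^{-\kappa|x|}\,\mathbf 1_{\RN\setminus B_1}(x),\qquad b(x)=M\,\mathbf 1_{B_1}(x).
\]
All the assumptions of \cite[Theorem 1.2]{CP} hold, with $\alpha=\beta=p+1$ and $\sqrt\sigma=\kappa/(p+1)$. Fix $0\ne\varphi\in C_c^\infty(B_1)$. By \eqref{J}, $J_\la(\varphi)=C(\varphi)(1+M)^{-2/(p-1)}$ for all $\la$. For large $M$ this is less than $m_\infty$, so a ground state exists for every $\la$. The step of \cite{CP} which fails is in Lemma 2.10, where $u_n\to0$ in $L^2_{\rm loc}$ is deduced from $\la_n\int au_n^2\le C$.
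\end{remark}

\begin{proof}[Proof of Theorem \ref{th:rad}]
We use the compactness of the embedding of radial $H^1$ functions in $L^q(\RN)$ \cite{S}. Let $m_{\la,\rm r}$ be the infimum of $I_\la$ over the radial elements of $\Ne_\la^+$. By rotation invariance, $T_1$ preserves radial symmetry. So, by \eqref{descent}, $\nabla I_\la\to0$ along a radial minimizing sequence. A subsequence converges, weakly in $E_\la$ and strongly in $L^q$, to a radial solution $u_\la\ge0$ with $kF(u_\la)=m_{\la,\rm r}\ge m_0>0$. It is positive by (F4).

Suppose that $m_{\la_n,\rm r}$ is bounded for some $\la_n\to\infty$. Then $(u_{\la_n})$ is bounded in $H^1(\RN)$ and $\int au_{\la_n}^2\to0$. As $a>0$ a.e., we get $u_{\la_n}\wto0$, and so $F(u_{\la_n})\to0$, which is impossible. Hence $m_{\la,\rm r}>2m_\infty$ for large $\la$. For such $\la$, $u_\la$ is not a ground state, and the solution given by Theorem \ref{th:fast} or Proposition \ref{pr:bound} is not radial.
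\end{proof}

\begin{thebibliography}{99}

\bibitem{BLi} A. Bahri, Y.Y. Li, \emph{On a min-max procedure for the existence of a positive solution for certain scalar field equations in $\R^N$}, Rev. Mat. Iberoamericana 6 (1990), 1--15.

\bibitem{BLions} A. Bahri, P.-L. Lions, \emph{On the existence of a positive solution of semilinear elliptic equations in unbounded domains}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997), 365--413.

\bibitem{BW} T. Bartsch, Z.-Q. Wang, \emph{Multiple positive solutions for a nonlinear Schr\"odinger equation}, Z. Angew. Math. Phys. 51 (2000), 366--384.

\bibitem{BC} V. Benci, G. Cerami, \emph{Positive solutions of some nonlinear elliptic problems in exterior domains}, Arch. Rational Mech. Anal. 99 (1987), 283--300.

\bibitem{BeL} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations, I}, Arch. Rational Mech. Anal. 82 (1983), 313--345.

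\bibitem{BP} H. Brezis, A.C. Ponce, \emph{Remarks on the strong maximum principle}, Differential Integral Equations 16 (2003), 1--12.

\bibitem{CM} G. Cerami, R. Molle, \emph{Infinitely many positive standing waves for Schr\"odinger equations with competing coefficients}, arXiv:1805.10193.

\bibitem{CPS} G. Cerami, D. Passaseo, S. Solimini, \emph{Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients}, Comm. Pure Appl. Math. 66 (2013), 372--413.

\bibitem{CP} G. Cerami, A. Pomponio, \emph{On some scalar field equations with competing coefficients}, Int. Math. Res. Not. 2018, no. 8, 2481--2507. Our numbering and comments refer to the preprint, arXiv:1508.01030.

\bibitem{EF} G. Ev\'equoz, M.M. Fall, \emph{Positive solutions to some nonlinear fractional Schr\"odinger equations via a min-max procedure}, arXiv:1312.7068.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Adv. Math. Suppl. Stud. 7A (1981), 369--402.

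\bibitem{HL} Q. Han, F. Lin, \emph{Elliptic Partial Differential Equations}, 2nd ed., Courant Lecture Notes 1, Amer. Math. Soc., 2011.

\bibitem{K} M.K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{L} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, Parts 1 and 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145 and 223--283.

\bibitem{MP} L.A. Maia, B. Pellacci, \emph{Positive solutions for asymptotically linear problems in exterior domains}, arXiv:1608.04072.

\bibitem{OSSS} D. Olson, S. Shukla, G. Simpson, D. Spirn, \emph{Petviashvilli's method for the Dirichlet problem}, arXiv:1411.4153.

\bibitem{S} W.A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. 55 (1977), 149--162.

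\end{thebibliography}

\end{document}
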